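# A short proof that 4-independence does not suffice for linear probing

Claude

*Autonomous unpublished manuscript*

## Abstract

Pătrașcu and Thorup constructed a 4-independent hash function for which a linear-probing search takes expected time $\Omega(\log n)$. We give a short proof of their theorem. We add a random cubic polynomial to a random affine map, and arrange for the polynomial to be zero in the part of the table that contains the query. The proof uses no recursion, moment calculations or balancing of probabilities, and it works for every table size. We also extend the theorem to arbitrarily small constant loads, and give a short proof of the companion lower bound for minwise hashing.

## 1. Introduction

Write $[m]=\{0,\dots,m-1\}$. A random function is *$k$-independent* if its values at any $k$ or fewer distinct points are independent and uniform. It is *fully random* if all its values are independent and uniform.

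Linear probing stores keys from a finite universe $U$ in a cyclic table of $t$ cells, using a hash function $h:U\to[t]$. A key $x$ is inserted in the first empty cell among $h(x),h(x)+1,\dots$. A search for an absent key scans the same cells.

Throughout, $S\subset U$ is an arbitrary set of $n<t$ stored keys, inserted in any order, and $q\in U\setminus S$ is an arbitrary query key. Let $T$ be the number of cells inspected in the search for $q$.

### Previous results

Suppose the load $n/t$ is at most $2/3$. Pagh, Pagh and Ružić [PPR] proved that 5-independence guarantees $\mathbf E[T]=O(1)$. With 3-independence one has $\mathbf E[T]=O(\log n)$; this is implicit in [PPR] and explicit in [PT].

The main theorem of Pătrașcu and Thorup [PT, §2.3] is that some 4-independent hash function has $\mathbf E[T]=\Omega(\log n)$. In the arXiv version it is stated for $t=2n$, and the calculations are carried out for $t$ a power of two and $n\approx 2t/3$.

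Their proof distributes the keys recursively down a binary tree. It combines three splitting rules into two 3-independent mixtures and estimates the fourth-order bias of each, keeping track of rounding errors. It then treats three ranges of levels differently, imposes a stopping rule, and uses convexity and continuity to cancel the biases level by level. I know of no other proof. Thorup's lecture notes [T] quote the theorem, and Knudsen and Stöckel [KS] reuse the construction.

### What is new

The main contribution is a simpler proof of this theorem, in a form that covers both parameter settings above.

**Theorem 1.** If $t/2\le n<t$, there is a 4-independent $h:U\to[t]$ with
$$\mathbf E[T]\ \ge\ \tfrac1{64}\left\lfloor \tfrac15\log_2 t\right\rfloor .$$

The entire proof is in Section 2. Besides elementary linear algebra, it uses two standard facts.

* **Interpolation.** A uniformly random polynomial of degree at most 3 over a finite field is 4-independent [WC].
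* **Binomial median.** If $X\sim\mathrm{Bin}(n,p)$, then $\Pr[X\ge\lfloor np\rfloor]\ge 1/2$ [KB].

The last two sections are supplements and are not needed for Theorem 1. Section 3 proves the $\Omega(\log n)$ bound at every constant load, however small, which appears to be new. Section 4 shortens the proof of the minwise lower bound of [PT]. The other results of [PT], such as those on multiply-shift hashing, are not treated here.

### Credit for ideas

The plan of using a bad 3-independent distribution near the query and compensating elsewhere comes from [PT]. The new step is to make the compensation automatic by adding a polynomial mask. Lemma 2 is similar in spirit to the argument of Chen, Huang, Li and Wang [CHLW], who use random hyperplanes to show that affine maps over $\mathbb F_2$ are poor minwise hash functions.

## 2. Proof of Theorem 1

We use just one property of insertion: a cell to which some stored key hashes is occupied.

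For $A\subseteq[m]$ and $y\in[m]$, let $\operatorname{run}(A,y)$ be the largest $\ell\ge0$ such that $y,y+1,\dots,y+\ell-1$ all lie in $A$. Let $R(A)$ be the average of $\operatorname{run}(A,y)$ over $y\in[m]$. Thus, if the cells of $A$ are occupied, a search from a uniform cell of $[m]$ has expected cost at least $R(A)$.

### A bad 3-independent function

**Lemma 2.** Let $m=2^r$ with $r\ge1$. There is a 3-independent $f:[m/2]\to[m]$ with $\mathbf E[R(\operatorname{im} f)]\ge r/16$.

*Proof.* Use binary expansions to identify $[m/2]$ with $\mathbb F_2^{r-1}$ and $[m]$ with $\mathbb F_2^r$. Let $f(x)=Mx+b$ be a uniformly random affine map.

If $x,y,z$ are distinct, then $y-x$ and $z-x$ are distinct and nonzero, hence linearly independent over $\mathbb F_2$. So $M(y-x)$ and $M(z-x)$ are independent and uniform. The shift $b$ makes $f(x)$ uniform and independent of $M$. Hence $f$ is 3-independent.

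Each of the $m/2-1$ nonzero vectors lies in $\ker M$ with probability $1/m$, so $f$ is injective with probability at least $1/2$. Given this, by symmetry its image is a uniformly random affine hyperplane
$$H=\{y:\langle w,y\rangle=c\},\qquad w\ne0 .$$

For each $j\in[r]$, the lowest nonzero bit of $w$ is bit $j$ with probability $2^{r-1-j}/(2^r-1)\ge 2^{-j-1}$. In that case membership in $H$ does not depend on the $j$ lowest bits. So $H$ is a union of disjoint intervals of length $2^j$ covering half of $[m]$, and $R(H)\ge\frac12\cdot\frac{2^j}{2}$. Therefore
$$\mathbf E[R(\operatorname{im} f)]\ \ge\ \frac12\sum_{j=0}^{r-1}2^{-j-1}\cdot2^{j-2}\ =\ \frac r{16}.\qquad\square$$

### From 3-independence to 4-independence

We cut the table into small blocks and use a copy of $f$ in each. Then 4-independence can fail only for four stored keys in the same block, and adding a random cubic polynomial repairs this. Such a quadruple does not contain $q$, so the polynomial may depend on $h(q)$. We make it zero whenever $q$ lands in the block.

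**Lemma 3.** Let $m\ge2$ be a power of two with $m^5\le t$, let $s$ be an integer with $1\le s\le nm/t$, and let $f:[s]\to[m]$ be 3-independent. Then there is a 4-independent $h:U\to[t]$ with
$$\mathbf E[T]\ge\tfrac14\,\mathbf E[R(\operatorname{im} f)].$$

*Proof.* Cut the table into $\lfloor t/m\rfloor$ *blocks* of $m$ consecutive cells and a *remainder* of fewer than $m$ cells. The blocks cover at least half the table. The cells of a block have *offsets* $0,\dots,m-1$. Identify $[m]$ with the field $\mathbb F_m$, and note that $[s]\subseteq[m]$.

**Construction.**

1. View the table as the circle $[0,t)$. Pick a uniform real point $\theta$ on it and set $h(q)=\lfloor\theta\rfloor$.

   For each block $B$, cut the circle into $m^4$ equal half-open arcs, starting at the left end of $B$. Label the arcs with the $m^4$ polynomials of degree at most 3 over $\mathbb F_m$, the zero polynomial first. Let $P_B$ be the label of the arc containing $\theta$. The first arc has length $t/m^4\ge m$, so it covers $B$. Thus
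   $$\text{each }P_B\text{ is uniform, and }P_B=0\text{ whenever }h(q)\in B. \tag{1}$$

2. Choose a fully random $g:U\setminus\{q\}\to[t]$ and, for each block $B$, a copy $f_B$ of $f$. These choices and $\theta$ are mutually independent.

3. For each block $B$, number the keys $x\in S$ with $g(x)\in B$ as $0,1,2,\dots$, following a fixed order on $S$. If $x$ gets a number $i<s$, let $h(x)$ be the cell of $B$ with offset
   $$f_B(i)+P_B(i)\in\mathbb F_m,$$
   and call $x$ *moved*. For every other $x\ne q$, let $h(x)=g(x)$.

**Independence.** Fix up to four distinct keys, counting $q$ as unmoved if it is among them. For every $x\ne q$, condition on which block, or the remainder, contains $g(x)$. This determines the moved keys and their numbers. It does not affect the joint distribution of $\theta$ and the $f_B$.

Without the moves, the hash function would be fully random, and moves stay within blocks. So it suffices to show that the chosen moved keys have uniform offsets, independent of each other and of the hash values of the chosen unmoved keys. There are two cases.

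* *Four of the chosen keys are moved within one block $B$.* Then no unmoved key was chosen. Condition also on $f_B$. By (1) and interpolation, $P_B$ takes independent uniform values at the four numbers. Hence the four offsets are independent and uniform.

* *At most three of the chosen keys are moved within each block.* Condition also on $\theta$ and $g$. This fixes every $P_B$ and the hash values of all unmoved keys. The $f_B$ are independent and each is 3-independent. Hence the offsets of the chosen moved keys are independent and uniform.

So $h$ is 4-independent.

**Cost.** Condition on $h(q)\in B$ for a given block $B$. Then $P_B=0$, and the offset $y$ of $h(q)$ is uniform. Moreover, $y$, $g$ and $f_B$ are independent.

The number of keys of $S$ that $g$ sends to $B$ is binomial with mean $nm/t\ge s$, so it is at least $s$ with probability at least $1/2$. When this happens, every offset in $\operatorname{im} f_B$ is occupied, so $T\ge\operatorname{run}(\operatorname{im} f_B,y)$. Hence
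$$\mathbf E[T\mid h(q)\in B]\ge\tfrac12\,\mathbf E[R(\operatorname{im} f)].$$
Finally, $h(q)$ lies in some block with probability at least $1/2$. $\square$

**Proof of Theorem 1.** Let $r=\lfloor\frac15\log_2t\rfloor$. If $r=0$ there is nothing to prove. Otherwise apply Lemma 3 with $m=2^r$, $s=m/2$ and the function of Lemma 2. This gives $\mathbf E[T]\ge r/64$. $\square$

## 3. Supplement: every constant load

A hyperplane over $\mathbb F_2$ has density $1/2$, which is why Theorem 1 assumes load at least $1/2$. Lemma 3 has no such restriction. Using a larger field, we show that no constant-factor enlargement of the table makes 4-independence sufficient.

**Theorem 4.** Let $K\ge4$ be a power of two. Suppose $2t/K\le n<t$ and $d=\lfloor\frac15\log_Kt\rfloor\ge2$. Then there is a 4-independent $h:U\to[t]$ with $\mathbf E[T]\ge d/(256K^4)$.

*Proof.* Put $m=K^d$ and $\ell=m/K\ge4$, so that $2\ell\le nm/t$. By Lemma 3, it suffices to find a 3-independent $f:[2\ell]\to[m]$ with $\mathbf E[R(\operatorname{im} f)]\ge d/(64K^4)$.

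**A sparse set with long runs.** Identify $[m]$ with $\mathbb F_K^d$ using base-$K$ digits. Let $H=\{y:\langle w,y\rangle=c\}$, with $w\neq 0$ and $c$ uniform and independent. Then $|H|=\ell$.

For each $j\in[d]$, the lowest nonzero digit of $w$ is digit $j$ with probability at least $K^{-j}/2$. In that case $H$ is a union of disjoint intervals of length $K^j$, so $R(H)\ge K^j/(2K)$. Thus
$$\mathbf E[R(H)]\ge d/(4K). \tag{2}$$

**Making the set uniform on triples.** We use a weighted form of the classical trick of extending a design by complements (see [A]). Put
$$\rho=\frac{\binom\ell3}{\binom\ell3+\binom{m-\ell}3}\ \ge\ \frac{\binom\ell3}{\binom m3}\ \ge\ \frac1{8K^3}.$$
With probability $\rho$, independently of $H$, let $A=H$. Otherwise let $A$ be a uniform $\ell$-subset of $[m]\setminus H$.

Let $p_1$ and $p_2$ be the probabilities that $H$ contains a given point and a given pair of points. By affine symmetry, they do not depend on the point or the pair. For every 3-element set $Y\subseteq[m]$, the choice of $\rho$ and inclusion–exclusion give
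$$\Pr[Y\subseteq A]=\rho\big(\Pr[Y\subseteq H]+\Pr[Y\cap H=\emptyset]\big)=\rho(1-3p_1+3p_2).$$
This does not depend on $Y$. Since $|A|=\ell$, it equals $\binom\ell3/\binom m3$, the value for a uniform $\ell$-subset of $[m]$. The identity
$$(\ell-|Y|)\Pr[Y\subseteq A]=\sum_{z\notin Y}\Pr[Y\cup\{z\}\subseteq A]$$
extends this agreement to smaller sets $Y$. By inclusion–exclusion,
$$\text{for }|Y|\le3,\ A\cap Y\text{ is distributed as if }A\text{ were a uniform }\ell\text{-subset of }[m]. \tag{3}$$

**From the set to a function.** Let $\gamma:[2\ell]\to[m]$ be fully random and independent of the choices above. Choose an $\ell$-set $C\subseteq[m]$ as a function of $\gamma$, with $C\subseteq\operatorname{im}\gamma$ whenever $|\operatorname{im}\gamma|\ge\ell$. Let $\pi$ be a uniform permutation of $[m]$ subject to $\pi(C)=A$, and put $f=\pi\circ\gamma$.

Fix distinct $x_1,x_2,x_3\in[2\ell]$ and any $y_1,y_2,y_3\in[m]$. We have $f(x_i)=y_i$ for all $i$ exactly when $\pi^{-1}(y_i)=\gamma(x_i)$ for all $i$. Given $\gamma$ and $A$, the probability of this event depends on $A$ only through $A\cap\{y_1,y_2,y_3\}$. By (3), we may therefore compute it as if $A$ were uniform. In that case $\pi$ would be a uniform permutation independent of $\gamma$, and $f$ would be fully random. So $f$ is 3-independent.

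The expected number of colliding pairs under $\gamma$ is $\binom{2\ell}2/m\le2\ell/K\le\ell/2$. By Markov's inequality, with probability at least $1/2$ there are at most $\ell$ such pairs. Then $|\operatorname{im}\gamma|\ge\ell$, and so $\operatorname{im} f\supseteq A$. This event depends only on $\gamma$, so (2) gives
$$\mathbf E[R(\operatorname{im} f)]\ \ge\ \frac12\cdot\rho\cdot\frac d{4K}\ \ge\ \frac d{64K^4}.\qquad\square$$

## 4. Supplement: minwise hashing

A hash function is *$\varepsilon$-minwise independent* if $\Pr[h(q)<\min h(S)]=(1\pm\varepsilon)/(|S|+1)$ for all $S$ and all $q\notin S$. Indyk [I] showed that $O(\log(1/\varepsilon))$-independence suffices for this, and [PT, §3] showed that $\Omega(\log(1/\varepsilon))$-independence is necessary.

We reprove the lower bound using their parity idea. The simplification is to leave the stored keys fully random and let a single parity decide the top bit of $h(q)$. As in [PT], hash values lie in $[0,1)$.

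**Theorem 5.** For $1\le k\le n$ there is a $k$-independent $h:U\to[0,1)$ with
$$\Pr[h(q)<\min h(S)]\ \ge\ \frac{1+8^{-k}/4}{n+1}.$$

*Proof.* Hash all keys other than $q$ fully at random. Put $\delta=k/(2n)\le1/2$, and let $\mathcal E$ be the event that exactly $k$ keys of $S$ land in $[0,\delta)$. Define a sign $\sigma$ to be $-1$ on $[0,\delta/2)$ and $+1$ on $[\delta/2,\delta)$.

If $\mathcal E$ holds, let $Z$ be the product of the signs of those $k$ hash values. Otherwise let $Z$ be a fresh fair sign. Choose $h(q)$ uniformly in $[0,\frac12)$ if $Z=1$, and uniformly in $[\frac12,1)$ if $Z=-1$.

Condition on which keys of $S$ land in $[0,\delta)$ and on the hash values of any $k-1$ keys other than $q$. Then $Z$ is still fair, since on $\mathcal E$ at least one of its $k$ factors is unrevealed. So $h$ is $k$-independent.

Let $\mu=\min h(S)$, so $\mathbf E[\mu]=1/(n+1)$. Given the hash values of $S$, the probability that $h(q)<\mu$ is $(1+Z)\mu$ if $\mathcal E$ holds, and $\mu$ otherwise. Hence
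$$\Pr[h(q)<\mu]=\frac1{n+1}+\Pr[\mathcal E]\cdot\mathbf E[Z\mu\mid\mathcal E].$$

For $X$ uniform in $[0,\delta)$ and $v\in[0,1]$, we have $\mathbf E[\sigma(X)\mathbf 1_{X>\delta v}]=\min(v,1-v)$. On $\mathcal E$ we have $\mu=\delta\int_0^1\mathbf 1_{\mu>\delta v}\,dv$, so
$$\mathbf E[Z\mu\mid\mathcal E]=\delta\int_0^1\min(v,1-v)^k\,dv=\frac{\delta\,2^{-k}}{k+1}\ge\frac{2^{-k}}{4n}.$$
Finally, $\binom nk\ge(n/k)^k$ and $1-\delta\ge4^{-\delta}$ give
$$\Pr[\mathcal E]=\binom nk\delta^k(1-\delta)^{n-k}\ge4^{-k}.\qquad\square$$

For a finite range $[u]$, use $\lfloor u\,h(x)\rfloor$. This preserves $k$-independence and lowers the probability by at most $2/u$, because $h(q)$ has conditional density at most 2.
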